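\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\title{Larger progression-free sets in $\Z_4^n$, in $\Z_m^n$ and in the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct large subsets of $\Z_m^n$ without proper arithmetic progressions of length $3$. For $m=4$ and large $n$ we obtain $r_3(\Z_4^n)\ge 3.017^n$, which disproves the conjecture $r_3(\Z_4^n)=(3-o(1))^n$ of Elsholtz and Pach. More generally, their lower bound with base $(m+2)/2$ can be improved exponentially for every even $m\ge4$.

A second construction gives $r_3(\Z_m^n)\ge(0.563\,m-o(1))^n$ for every fixed $m$, and $r_3(N)\ge N\cdot2^{-2.575\sqrt{\log_2N}}$ for large $N$. The best previous constants, due to Elsholtz and Roth, were $0.554993$ and $2.60685$. All proofs can be checked by hand.
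\end{abstract}

\section{Introduction}

A subset of an abelian group is \emph{progression-free} if it contains no $x,y,z$ with $x+z=2y$ and $x\ne z$. (Such $x,y,z$ are automatically distinct.) We write $r_3(\Z_m^n)$ and $r_3(N)$ for the largest size of a progression-free subset of $\Z_m^n$ and of $\{1,\dots,N\}$, respectively. Products of progression-free sets are progression-free, so by Fekete's lemma the limit
\[
\alpha_{3,m}=\lim_{n\to\infty}r_3(\Z_m^n)^{1/n}
\]
exists. Its value is not known for any $m\ge3$. The polynomial method of Croot, Lev and Pach \cite{CLP} and Ellenberg and Gijswijt \cite{EG} shows that $\alpha_{3,m}<m$. The earlier work on lower bounds that concerns us is the following.

\begin{enumerate}
\item[1)] Adapting the constructions of Salem and Spencer \cite{SS} and Behrend \cite{Behrend}, Elsholtz and Pach \cite{EP} proved that
\begin{equation}\label{eq:EP}
r_3(\Z_m^n)\gg_m\frac1{\sqrt n}\Big(\frac{m+2}2\Big)^n\qquad(m\ge4\text{ even}).
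\end{equation}
For $m=4$ they conjectured that the base $3$ is optimal. As evidence they proved the upper bound $3^n$ for progression-free sets that meet each coset of $2\Z_4^n$ in an affine subspace or not at all.

\item[2)] Elsholtz, Proske and Sauermann \cite{EPS} introduced reducible sets, which act as generalized digit sets. With Hunter \cite{EHPS} they proved $\alpha_{3,m}\ge\sqrt{7/24}\,m$ for all $m$, and gave the first improvement of the constant $C=2\sqrt2$ in Behrend's bound
\[
r_3(N)\ge N\cdot2^{-(C+o(1))\sqrt{\log_2N}}.
\]

\item[3)] Very recently Elsholtz and Roth \cite{ER} built a tower of reducible sets, one in each dimension. This improves the constants in 2) to $0.554993$ and $C<2.60685$.
\end{enumerate}

To our knowledge, the state of the art for $m=4$ and for large $m$ is therefore
\[
3\le\alpha_{3,4}\le3.611\quad\cite{EP,CLP},\qquad\qquad \alpha_{3,m}\ge0.554993\,m\quad\cite{ER}.
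\]
We improve both lower bounds.

After fixing notation, we state the results in Section~\ref{sec:results}. The bounds for general $m$ and for the integers are proved in Section~\ref{sec:asymp}. Section~\ref{sec:subset} reformulates the case $m=4$ in terms of ordered systems of subsets of $\F_2^n$, and Section~\ref{sec:const} contains the construction for that case.

\section{Notation}

Following \cite{EPS}, we call $y\in S$ a \emph{mid-point} of $S$ if $2y=x+z$ for some distinct $x,z\in S$. A finite set is \emph{reducible} if each of its non-empty subsets contains a point that is not a mid-point of that subset.

Sumsets are unrestricted, so $A+A=\{a+a':a,a'\in A\}$. The \emph{direction} of an affine space $V$ over $\F_2$ is the vector space $V_0=V+V$. We write $e_i$ for the standard basis vectors and $|\cdot|$ for the Euclidean norm on $\R^d$. The \emph{level} of $t\in\R^d$ is its last coordinate $t_d$.

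\section{Results and methods}\label{sec:results}

\begin{theorem}\label{thm:four}
We have $\alpha_{3,4}>3.017$. In particular, the conjecture $r_3(\Z_4^n)=(3-o(1))^n$ is false.
\end{theorem}

In view of the subspace theorem of \cite{EP}, a counterexample has to use something other than subspaces. We use sets of five affinely independent points of $\F_2^4$. Such sets appear in \cite{EP} as an exceptional case, which is ruled out there for extremal sets in low dimension. We find positions where they can replace a subspace of size $4$ with no loss elsewhere. A single replacement gives a reducible subset of $\Z_4^4$ with $82=3^4+1$ elements, which already refutes the conjecture. Further positions correspond to edges of bipartite graphs without $4$-cycles.

Thus the base in \eqref{eq:EP} is not optimal for $m=4$. In fact it is never optimal.

\begin{theorem}\label{thm:even}
For every even $m\ge4$ we have $\alpha_{3,m}>\frac{m+2}2$.
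\end{theorem}

For $m=6$ this follows at once from known caps, and for $m\ge20$ it follows from \cite{ER}. We give one short argument for all even $m\ge8$. For large $m$ the next result is much stronger.

\begin{theorem}\label{thm:general}
For every $m\ge3$ we have $\alpha_{3,m}\ge0.563\,m$.
\end{theorem}

\begin{theorem}\label{thm:integers}
For all sufficiently large $N$ we have $r_3(N)\ge N\cdot2^{-2.575\sqrt{\log_2N}}$.
\end{theorem}

These two theorems build on ideas of Elsholtz and Roth \cite{ER}. They add one coordinate at a time. On some of the new levels they keep the part of the old set on one side of a moving cut, and on other levels they use a window of old levels twice. The volumes then obey a positive linear recursion. In their tower the doubled points need not respect the cut, and only three quarters of the circle of levels is used. We choose the slope of the cut so that both copies of the window respect it. The whole set then lies in one convex polyhedron, all levels can be used, and the auxiliary ``free sets'' of \cite{ER} are not needed. The passage from such a set to $\Z_m^n$ and to the integers follows \cite{EHPS} and Green and Wolf \cite{GW}.

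We do not determine $\alpha_{3,4}$, and we do not improve any upper bound. The range that remains is $3.017<\alpha_{3,4}\le3.611$. We do not expect the constants above to be optimal.

\section{Proofs of the asymptotic lower bounds}\label{sec:asymp}

\subsection{Reducible sets and even moduli}

The following lifting principle is due to \cite{EPS}; see also \cite{ER}. We include the short proof.

\begin{lemma}\label{lem:lift}
If $S\subseteq\Z_m^d$ is reducible, then $\alpha_{3,m}\ge|S|^{1/d}$.
\end{lemma}

\begin{proof}
Let $k$ be a multiple of $|S|$, and consider the tuples in $S^k$ in which all elements of $S$ occur equally often. There are $|S|^{k-o(k)}$ of them. Suppose that three of them satisfy $x+z=2y$, and put $J=\{j:x_j\ne z_j\}$. For $j\notin J$ we have $2x_j=2y_j=2z_j$. Hence the three multisets $\{2x_j\}_{j\in J}$, $\{2y_j\}_{j\in J}$ and $\{2z_j\}_{j\in J}$ coincide.

Let $S'$ consist of those $s\in S$ for which $2s$ occurs in this multiset. Every $s\in S'$ satisfies $2s=2y_j=x_j+z_j$ for some $j\in J$, so it is a mid-point of $S'$. Therefore $S'=\emptyset$, that is, $x=z$.
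\end{proof}

Products of reducible sets are reducible. Indeed, given a non-empty $U\subseteq S_1\times S_2$, choose a non-mid-point $s$ of its first projection, and put $U'=\{u\in U:2u_1=2s\}$. A point of $U'$ whose second coordinate is a non-mid-point of the second projection of $U'$ is a non-mid-point of $U$.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The case $m=4$ is Theorem~\ref{thm:four}. For $m=6$, the product of $\Z_2^3$ with a $9$-point cap in $\Z_3^3$ is a progression-free subset of $\Z_6^3$ of size $72>4^3$.

Now let $m=2k$ with $k\ge4$. Let $D=\{0,\dots,k\}\subseteq\Z_m$, and define $\psi(y)=k/2-\operatorname{dist}(y,k\Z)$ on $\Z_m$. On $D$ we have $\psi(y)=|y-k/2|$. If $x,z\in D$, $y\in\Z_m$ and $x+z=2y$ in $\Z_m$, then $(x+z)/2$ is an integer in $D$ congruent to $y$ modulo $k$. Hence
\begin{equation}\label{eq:psi}
2\psi(y)\le\psi(x)+\psi(z),
\end{equation}
and $\psi(y)<\max(\psi(x),\psi(z))$ if $x\ne z$. In particular $D$ is reducible.

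We need a second digit set. Put $h=\lfloor k/2\rfloor$, $a_0=-\lceil h/2\rceil$ and $I=\{a_0,\dots,a_0+h\}$. Let $E=I\cup(I+k)$, with the element $a_0+k$ deleted if $k$ is even. Then $|E|=k+1$.

The set $E$ is reducible. To see this, take a non-empty subset and a point $y$ in it whose representative $b\in I$ modulo $k$ is maximal. Suppose that $2y=x+z$ with $x,z$ in the subset, and let $a,a'\in I$ be their representatives. Then $a+a'-2b\in[-2h,0]$. This number is $0$ modulo $2k$ if $x,z$ lie in the same copy of $I$, and $k$ modulo $2k$ otherwise. In the first case $a=a'=b$, so $x=z$. The second case forces $k=2h$ and $a=a'=a_0$, which the deletion excludes.

Elements of $E$ have distance at most $\lceil h/2\rceil$ from $k\Z$, and all other residues have distance at least $\lceil h/2\rceil$. The element $h\in D$ has distance $h>\lceil h/2\rceil$. As $|D|=|E|$, the mean of $\psi$ on $D$ is smaller than its mean on $E$. Fix $\tau$ strictly between the two means, and put
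\[
Q=\Big\{x\in D^j:\sum_i\psi(x_i)\le\tau j\Big\},\qquad P=\Big\{y\in E^j:\sum_i\psi(y_i)>\tau j\Big\}.
\]
By the law of large numbers both sets have size $(1-o(1))(k+1)^j$ as $j\to\infty$. By \eqref{eq:psi} there are no $x,z\in Q$ and $y\in P$ with $x+z=2y$.

We claim that $S=(Q\times D)\cup(P\times\{k+1\})$ is reducible. Subsets of $Q\times D$ are subsets of the reducible set $D^{j+1}$. In any other subset of $S$, choose a non-mid-point $y$ of the part with last coordinate $k+1$. If $2y=x+z$ in $S$, then the last coordinates of $x$ and $z$, read in $\{0,\dots,k+1\}$, have sum $2$ or $2k+2$. Sum $2$ means $x,z\in Q\times D$, which we have just excluded. Sum $2k+2$ means that both last coordinates are $k+1$, so $x=z$ by the choice of $y$. This proves the claim.

For large $j$ we have $|S|=(k+2-o(1))(k+1)^j>(k+1)^{j+1}$, and Lemma~\ref{lem:lift} completes the proof.
\end{proof}

\subsection{Potentials}

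We work in the torus $\R^d/2\Z^d$. There the relation $x+z=2y$ reads
\begin{equation}\label{eq:AP}
\tfrac12(x+z)-y\in\Z^d.
\end{equation}
A \emph{potential} on a Borel set $B\subseteq\R^d$ is a bounded Borel function $f:B\to[0,\infty)$ such that
\[
f(x)+f(z)-2f(y)\ge|x-z|^2\quad\text{for all $x,y,z\in B$ satisfying \eqref{eq:AP}.}
\]
This notion and the next lemma are, up to normalization, those of \cite{EHPS}.

\begin{lemma}\label{lem:transfer}
Let $0<c<1$. Suppose that some $B\subseteq\R^d$ with $\vol B\ge(2c)^d$ has a potential. Then $\alpha_{3,m}\ge cm$ for all $m\ge3$, and
\[
r_3(N)\ge N\cdot2^{-(C+o(1))\sqrt{\log_2N}},\qquad C=2\sqrt{2\log_2(1/c)}.
\]
\end{lemma}

\begin{proof}
Let $f$ be a potential with $f\le F$. If $x,z\in B$ and $x-z\in2\Z^d$, then the choices $y=x$ and $y=z$ together give $x=z$. So $B$ embeds in the torus.

Let $n=dk$ and $0<\delta\le1$. Partition $B^k$ according to which interval $[i\delta^2/2,(i+1)\delta^2/2)$ contains the sum of the $k$ values of $f$. Some part $S$ has density at least
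\[
\mu=c^n\delta^2/(2kF+1)
\]
in $G=\R^n/2\Z^n$. Any $x,y,z\in S$ with $x+z=2y$ in $G$ satisfy $|x-z|<\delta$.

First take $\delta=1/m$. Some coset of the subgroup $\frac2m\Z^n/2\Z^n\cong\Z_m^n$ contains at least $\mu m^n$ points of $S$. Distinct points of a coset are more than $\delta$ apart, so these points form a progression-free set. Letting $k\to\infty$ gives $\alpha_{3,m}\ge cm$.

Next take $\delta=\frac12N^{-1/n}$. Since $N\delta^n<1$, there is $\theta\in G$ such that none of $\theta,2\theta,\dots,N\theta$ lies in the image of $(-\delta,\delta)^n$. For every $g\in G$ the set $\{1\le i\le N:g+i\theta\in S\}$ is then progression-free. Averaging over $g$ gives
\[
r_3(N)\ge\mu N=\frac{c^nN^{1-2/n}}{4(2kF+1)}.
\]
Now choose $n=\sqrt{2\log_2N/\log_2(1/c)}+O(d)$.
\end{proof}

\subsection{A tower inside a convex set}

Put $\rho(\sigma)=\frac12+\frac32\sigma$, and fix $0\le\eta<1$. We define $B_d=B_d(\eta)\subseteq\R^d$ by $B_1=[0,1)$ and $B_{d+1}=Q_{d+1}\cup P_{d+1}$, where
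\begin{align*}
Q_{d+1}&=\{(t,\sigma):\ t\in B_d,\ 0\le\sigma<1-\eta,\ t_d\le\rho(\sigma)\},\\
P_{d+1}&=\{(t+\varepsilon e_d,1+\sigma):\ t\in B_d,\ \sigma\ge0,\ \rho(\sigma)<t_d\le\rho(\sigma)+\tfrac12,\ \varepsilon\in\{0,1\}\}.
\end{align*}
A point of $P_{d+1}$ determines $t$ and $\varepsilon$, because the window for $t_d$ has length $\frac12$. Since $\rho(1)=2$, induction shows that all levels lie in $[0,2)$ and that $B_d\subseteq[0,3)^d$.

We also define convex sets by $K_1=[0,\infty)$ and
\[
K_{d+1}=\{(t,\sigma):\ t\in K_d,\ \sigma\ge0,\ t_d\le\rho(\sigma)\}.
\]
Note that $K_d+e_d\subseteq K_d$. The key property is that every point of $B_d$ has minimal level among its integer translates in $K_d$.

\begin{lemma}\label{lem:minimal}
We have $B_d\subseteq K_d$. If $y\in B_d$, $k\in\Z^d$ and $y+k\in K_d$, then $k_d\ge0$.
\end{lemma}

\begin{proof}
Both statements are clear for $d=1$. Assume them for $d$. Then $Q_{d+1}\subseteq K_{d+1}$. Points of $Q_{d+1}$ have level less than $1$, so the second statement holds for them.

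Let $y=(t+\varepsilon e_d,1+\sigma)\in P_{d+1}$. Then $t+\varepsilon e_d\in K_d$, and
\[
t_d+\varepsilon\le\rho(\sigma)+\tfrac32=\rho(1+\sigma),
\]
so $y\in K_{d+1}$. If $y+k\in K_{d+1}$, then the induction hypothesis applied to $t$ gives $\varepsilon+k_d\ge0$. Therefore
\[
\rho(\sigma)<t_d\le t_d+\varepsilon+k_d\le\rho(1+\sigma+k_{d+1}),
\]
and $k_{d+1}>-1$ follows.
\end{proof}

\begin{lemma}\label{lem:potential}
If $\eta>0$, then every $B_d(\eta)$ has a potential.
\end{lemma}

\begin{proof}
For $d=1$ take $f_1(t)=2t^2$. Suppose that $f_d$ is a potential on $B_d$ with $f_d\le F$. Write each point of $B_{d+1}$ as $(t+\varepsilon e_d,s)$ as in the definition, with $\varepsilon=0$ on $Q_{d+1}$. Set
\[
f_{d+1}(t+\varepsilon e_d,s)=f_d(t)+As^2,\qquad A=2+2(2F+9d)/\eta^2.
\]
Let $x,y,z\in B_{d+1}$ satisfy \eqref{eq:AP}, with parameters $t^x,\varepsilon_x,s_x$ and so on. The point $\frac12(x+z)$ lies in $K_{d+1}$ by convexity. By Lemma~\ref{lem:minimal}, the integer $\kappa=\frac12(s_x+s_z)-s_y$ is non-negative. As $s_y\ge0$, we have $s_x^2+s_z^2-2s_y^2\ge\frac12(s_x-s_z)^2+2\kappa^2$, and hence
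\begin{equation}\label{eq:slack}
A(s_x^2+s_z^2-2s_y^2)\ge(s_x-s_z)^2+(2F+9d)\,\frac{(s_x-s_z)^2+4\kappa^2}{\eta^2}.
\end{equation}
If $\kappa\ge1$ or $|s_x-s_z|\ge\eta$, then the last term is at least $2F+9d$. This suffices, since $2f_d(t^y)\le2F$ and the first $d$ coordinates contribute at most $9d$ to $|x-z|^2$.

Otherwise $s_y=\frac12(s_x+s_z)$, and the three points lie all in $Q_{d+1}$ or all in $P_{d+1}$. We claim that $\varepsilon_x=\varepsilon_z$. This is clear in $Q_{d+1}$. In $P_{d+1}$ each of the three points satisfies $0<t_d-\rho(s-1)\le\frac12$. Since $\rho$ is affine, it follows that
\[
\big|\tfrac12(t^x_d+t^z_d)-t^y_d\big|<\tfrac12.
\]
If $\varepsilon_x\ne\varepsilon_z$, then by \eqref{eq:AP} the number inside the absolute value would lie in $\frac12+\Z$. This proves the claim.

Thus $t^x,t^y,t^z\in B_d$ satisfy \eqref{eq:AP}, and $|x-z|^2=|t^x-t^z|^2+(s_x-s_z)^2$. Adding the inequality for $f_d$ to \eqref{eq:slack} finishes the proof.
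\end{proof}

\begin{lemma}\label{lem:volume}
We have $\vol B_d(0)\ge\frac23\cdot1.126^{\,d-1}$.
\end{lemma}

\begin{proof}
Let $\eta=0$, and let $w$ be continuous on $[0,2]$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_{B_{d+1}}w(x_{d+1})\,dx=\int_{B_d}(Lw)(t_d)\,dt.
\end{equation}
Here $(Lw)(\ell)=\int_0^1w$ for $0\le\ell\le\frac12$, and
\[
(Lw)(\rho(\xi))=\int_\xi^1w(\sigma)\,d\sigma+2\int_{\max(0,\,\xi-1/3)}^{\xi}w(1+\sigma)\,d\sigma\qquad(0\le\xi\le1).
\]
Let $w$ be the piecewise linear function given by the first two rows of the following table.
\[
\begin{array}{c|ccccccc}
\ell&[0,\frac12]&\frac34&1&\frac54&\frac32&\frac74&2\\[2pt] \hline
w(\ell)&200&253&296&246&192&131&63\\
72\,(Lw)(\ell)&16218&20522&24018&19954&15566&10630&5186\\
\lceil72\cdot1.126\,w(\ell)\rceil&16215&20512&23998&19944&15566&10621&5108
\end{array}
\]
The third row is obtained by adding the appropriate values of $72\int_{j/6}^{(j+1)/6}w$. For $j=0,\dots,11$ these are
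\[
2400,\ 2400,\ 2400,\ 2612,\ 3026,\ 3380,\ 3352,\ 2948,\ 2520,\ 2060,\ 1565,\ 1028.
\]
So $Lw\ge1.126\,w$ on $[0,\frac12]$ and at all nodes.

The derivative of $(Lw)(\rho(\xi))$ with respect to $\xi$ equals
\[
\begin{cases}-w(\xi)+2w(1+\xi),&0<\xi<\frac13,\\ -w(\xi)+2\big(w(1+\xi)-w(\frac23+\xi)\big),&\frac13<\xi<1.\end{cases}
\]
The function $w$ is non-decreasing on $[0,1]$, and it is decreasing and concave on $[1,2]$. Hence both expressions are non-increasing, and $Lw$ is concave on $[\frac12,1]$ and on $[1,2]$. Since $w$ is linear between consecutive nodes, $Lw\ge1.126\,w$ holds on all of $[0,2]$. Now \eqref{eq:fubini} gives
\[
296\vol B_d\ge\int_{B_d}w(t_d)\,dt\ge200\cdot1.126^{\,d-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:integers}]
Let $0<c<0.563$. By Lemma~\ref{lem:volume} there is $d$ with $\vol B_d(0)>(2c)^d$. The sets $B_d(\eta)$ increase to $B_d(0)$ as $\eta$ decreases to $0$, so $\vol B_d(\eta)\ge(2c)^d$ for some $\eta>0$. Apply Lemmas~\ref{lem:potential} and~\ref{lem:transfer}. Letting $c\to0.563$ proves Theorem~\ref{thm:general}. Theorem~\ref{thm:integers} follows because $2\sqrt{2\log_2(1/0.563)}=2.5749\ldots<2.575$.
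\end{proof}

\section{Subset reformulation}\label{sec:subset}

Elsholtz and Pach \cite{EP} describe a subset of $\Z_4^n$ by its intersections with the cosets of $2\Z_4^n$. We use an ordered version of their description.

Let $X$ be a non-empty subset of a finite affine space $V$ over $\F_2$. An \emph{ordered system} on $X$ consists of a linear order on $X$ and sets $A(x)\subseteq V_0$ for $x\in X$, such that
\[
x+A(x)+A(x)\text{ contains no point of $X$ that precedes $x$.}\eqno(*)
\]
Let $\omega(X)$ be the maximum of $\sum_{x\in X}|A(x)|/|V|$ over all ordered systems on $X$. It is invariant under affine isomorphisms of $V$.

Lexicographic orders and product sets show that $\omega(X\times Y)\ge\omega(X)\omega(Y)$. So, as for the Shannon capacity of a graph, the limit
\[
\gamma(X)=\lim_{n\to\infty}\omega(X^n)^{1/n}
\]
exists. It satisfies $\omega(X)\le\gamma(X)\le|X|$ and $\gamma(X\times X)=\gamma(X)^2$. If $V$ is a single point, then $\gamma(V)=1$.

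\begin{lemma}\label{lem:Z4}
There is a reducible subset of $\Z_4^d$ of size $2^d\omega(\F_2^d)$. Consequently $\alpha_{3,4}^2\ge4\gamma(\F_2^2)$.
\end{lemma}

\begin{proof}
Take an optimal ordered system on $\F_2^d$. Identify $\F_2^d$ with $\{0,1\}^d$ and put
\[
S=\{r+2a:\ r\in\{0,1\}^d,\ a\in A(r)\}\subseteq\Z_4^d.
\]
Suppose that $x,y,z\in S$ satisfy $x+z=2y$ and $x\ne z$. Then $x\equiv z\pmod2$, so $x=r+2a$ and $z=r+2a'$ with distinct $a,a'\in A(r)$. It follows that $y\equiv r+a+a'\pmod2$. By $(*)$, the class of $y$ modulo $2$ comes strictly after $r$. Hence in any non-empty subset of $S$, a point in the earliest class is a non-mid-point.

For the second statement apply Lemma~\ref{lem:lift} with $d=2n$, and let $n\to\infty$.
\end{proof}

The next lemma assembles a system from systems on the parts of a partition.

\begin{lemma}\label{lem:glue}
Let $X=X_1\cup\dots\cup X_k\subseteq V$ be a partition. For each $i$, let $\Pi_i\supseteq X_i$ be an affine subspace with direction $W_i$, and let $C_i\subseteq V_0$ be a non-empty set whose elements are distinct modulo $W_i$. Suppose that
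\begin{equation}\label{eq:glue}
(\Pi_i+C_i+C_i)\cap(X_1\cup\dots\cup X_{i-1})=\emptyset\qquad(1\le i\le k).
\end{equation}
Put $\delta_i=|C_i||W_i|/|V|$. Then
\[
\omega(X)\ge\sum_i\delta_i\,\omega(X_i)\qquad\text{and}\qquad\gamma(X)\ge\sum_i\delta_i\,\gamma(X_i),
\]
where $X_i$ is regarded as a subset of $\Pi_i$.
\end{lemma}

\begin{proof}
Take optimal systems $A_i$ on the $X_i$, and concatenate their orders. For $x\in X_i$ put $A(x)=A_i(x)+C_i$, a set of size $|A_i(x)||C_i|$. Consider a point $x+a+a'+c+c'$ with $a,a'\in A_i(x)$ and $c,c'\in C_i$. By \eqref{eq:glue} it lies in no earlier part. If it lies in $X_i$, then $c+c'\in W_i$, so $c=c'$, and the point does not precede $x$. This proves the first inequality.

Now partition $X^n$ into the sets $X_{i_1}\times\dots\times X_{i_n}$, ordered lexicographically. The corresponding products of the $\Pi_i$ and of the $C_i$ again satisfy \eqref{eq:glue}. So the first inequality gives
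\[
\omega(X^n)\ge\sum_{n_1+\dots+n_k=n}\binom n{n_1,\dots,n_k}\prod_i\delta_i^{n_i}\,\omega(X_i^{n_i}).
\]
For each $0<\theta<1$ there is $c_\theta>0$ with $\omega(X_i^j)\ge c_\theta(\theta\gamma(X_i))^j$ for all $i$ and all $j\ge0$. Thus
\[
\omega(X^n)\ge c_\theta^k\Big(\theta\sum_i\delta_i\gamma(X_i)\Big)^n.
\]
Take $n$-th roots, and let $n\to\infty$ and then $\theta\to1$.
\end{proof}

\section{Construction, proof of Theorem~\ref{thm:four}}\label{sec:const}

Let $\Delta_a$ be a set of $a+1$ affinely independent points of $\F_2^a$, and put $D_a=\gamma(\Delta_a)$. The set $\Delta_{a+1}$ consists of a copy of $\Delta_a$ in a hyperplane, followed by one point in the complementary hyperplane. Lemma~\ref{lem:glue} applies with $\delta_1=1$ and $\delta_2=\frac12$, and gives
\begin{equation}\label{eq:simplex}
D_{a+1}\ge D_a+\tfrac12,\qquad\text{hence}\qquad D_a\ge1+\tfrac a2.
\end{equation}
The plane $\F_2^2$ consists of $\Delta_2$ and one more point. Lemma~\ref{lem:glue} with $C_1=C_2=\{0\}$ gives $\gamma(\F_2^2)\ge D_2+\frac14$. By Lemma~\ref{lem:Z4},
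\begin{equation}\label{eq:alpha}
\alpha_{3,4}^2\ge4D_2+1.
\end{equation}
The bound $D_2\ge2$ recovers $\alpha_{3,4}\ge3$. The gain comes from the following lemma.

\begin{lemma}\label{lem:girth}
Let $a\ge1$. Suppose that $K_{a+1,a+1}$ has a connected spanning subgraph $\Gamma$ with $2a+1+f$ edges and no $4$-cycle. Then
\[
D_a^2\ge D_{2a}+\frac{a^2}4+\frac f{16}.
\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the two vertex classes. Let $V\subseteq\F_2^{P\cup Q}$ consist of the vectors that have odd weight on $P$ and odd weight on $Q$. This is an affine space of dimension $2a$. Identify the edge $pq$ with $e_p+e_q\in V$. The set $X$ of all edges of $K_{a+1,a+1}$ is then a copy of $\Delta_a\times\Delta_a$, so $\gamma(X)=D_a^2$. We apply Lemma~\ref{lem:glue} to $X$, with three kinds of parts in the following order.

\smallskip
{\bf Step 1.} The first part is a spanning tree of $\Gamma$. Its $2a+1$ edges are linearly independent, so they form a copy of $\Delta_{2a}$ that spans $V$. With $\Pi=V$ and $C=\{0\}$, this part contributes $D_{2a}$.

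\smallskip
{\bf Step 2.} Next come the other $f$ edges of $\Gamma$, each as a separate part. Let $x=pq$ be one of them, and let $H$ be the graph formed by all earlier edges. It is connected and bipartite, and $H+pq$ has no $4$-cycle. So the distance from $p$ to $q$ in $H$ is odd and at least $5$.

Define $h:P\cup Q\to\{0,\dots,5\}$ as follows. If the distance from $p$ to $v$ in $H$ is at most $5$, let $h(v)$ be this distance. Otherwise let $h(v)$ be $4$ or $5$, with the same parity as the distance. Then $h(p)=0$ and $h(q)=5$, and the ends of each edge of $H$ receive consecutive values.

Let $\pi:\F_2^{P\cup Q}\to\F_2^6$ be the linear map with $\pi(e_v)=e_{h(v)}$, and put $g_j=e_j+e_{j+1}$ for $0\le j\le4$. These five vectors are linearly independent, and
\[
\pi(H)=\{g_0,\dots,g_4\},\qquad\pi(x)=e_0+e_5=g_0+g_1+g_2+g_3+g_4.
\]
The edges of $H$ span $V$ affinely. Hence $\pi(V_0)$ is the $4$-dimensional space spanned by the vectors $g_0+g_j$. Therefore
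\[
C=\{v\in V_0:\ \pi(v)=g_0+g_j\text{ for some }0\le j\le4\}
\]
has size $\frac5{16}|V|$. For $c,c'\in C$, the vector $\pi(x+c+c')$ is a sum of five or of three distinct $g_j$. It is thus not in $\pi(H)$, and \eqref{eq:glue} holds with $\Pi=\{x\}$. This part contributes $\frac5{16}$.

\smallskip
{\bf Step 3.} Finally come the $a^2-f$ edges outside $\Gamma$, again one at a time. For $x=pq$ take $\Pi=\{x\}$ and $C=\{v\in V_0:v_p=v_q=0\}$. This is a subspace of size $\frac14|V|$, and $x$ is the only edge in $x+C$. This part contributes $\frac14$.

\smallskip
The total is $D_{2a}+\frac5{16}f+\frac14(a^2-f)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We apply Lemma~\ref{lem:girth} to three connected graphs without $4$-cycles.

For $a=6$ take the incidence graph of the Fano plane. It has $21$ edges, so $f=8$. Together with \eqref{eq:simplex} this gives
\[
D_6^2\ge7+9+\tfrac12,\qquad D_6>4.062,\qquad D_8\ge D_6+1>5.062.
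\]

For $a=4$ take the incidence graph of the points $1,\dots,5$ and the sets $\{1,2,3\}$, $\{1,4,5\}$, $\{2,4\}$, $\{2,5\}$, $\{3,4\}$. It has $12$ edges, so $f=3$, and
\[
D_4^2>5.062+4+\tfrac3{16}=9.2495,\qquad D_4>3.041.
\]

For $a=2$ take the hexagon, for which $f=1$. Then
\[
D_2^2>3.041+1+\tfrac1{16}=4.1035,\qquad D_2>2.0257.
\]
By \eqref{eq:alpha} we conclude that $\alpha_{3,4}^2>9.1028>3.017^2$.
\end{proof}

\begin{remark}
The same arguments apply to $\omega$ in place of $\gamma$, and the hexagon gives $\omega(\Delta_2\times\Delta_2)\ge3+1+\frac1{16}$. Write $\F_2^2=\Delta_2\cup\{p\}$, and append the parts $\Delta_2\times\{p\}$, $\{p\}\times\Delta_2$ and $\{(p,p)\}$. Lemma~\ref{lem:glue} gives
\[
16\,\omega(\F_2^4)\ge65+8+8+1=82.
\]
By Lemma~\ref{lem:Z4} this is the reducible set of size $82$ in $\Z_4^4$ mentioned in Section~\ref{sec:results}.
\end{remark}

\end{document}
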